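\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Attractors with and without slip]
{Vanishing viscosity limit for the attractors of the damped
Navier--Stokes system: convergence with slip and its failure without slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped and driven Navier--Stokes system in a smooth bounded
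planar domain. For every Navier friction condition and every force with curl in
$L^p$, $1\le p<\infty$, we show that the global attractors converge upper
semi-continuously, in the $L^p$-norm of the vorticity, to the attractor of the
damped Euler system. For $p>1$ the friction may grow as the viscosity vanishes.
We also show that for the no-slip condition the corresponding statement is false,
even in the weak topology of $L^2$. In every doubly connected domain other than a
circular annulus, and for a sufficiently strong irrotational force, all stationary
solutions stay away from the one-point Euler attractor.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global attractors $\A_\nu$ of the system
\begin{equation}\label{NS}
\partial_tu+(u,\nabla)u+\nabla\pi+ru=\nu\Delta u+g(x),\qquad \Div u=0,
\end{equation}
in a bounded, possibly multiply connected domain $\Omega\subset\R^2$ with
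$C^\infty$ boundary. The term $ru$, $r>0$, models the bottom friction of
geophysical flows. For $\nu=0$ and $u\cdot n|_{\partial\Omega}=0$ we obtain the
damped Euler system. For $\nu>0$ we impose either the Navier condition
\begin{equation}\label{Navier}
u\cdot n=0,\qquad \curl u+\beta\,u\cdot\tau=0\quad\text{on }\partial\Omega,
\end{equation}
or the no-slip condition
\begin{equation}\label{noslip}
u=0\quad\text{on }\partial\Omega.
\end{equation}
Here $n$ and $\tau$ are the unit normal and tangent. The function
$\beta=\beta_\nu\in C^\infty(\partial\Omega)$ is the friction coefficient minus
twice the curvature, and may have either sign. The stress free condition is
$\beta=0$, and \eqref{noslip} formally corresponds to $\beta=\infty$.

A weak attractor for the damped Euler system was constructed in \cite{Il}, and
strong $W^{1,p}$-attractors in $\R^2$, $2\le p<\infty$, in \cite{CIZ1}. Long time
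averages in the inviscid limit were studied in \cite{CR,Wag}. Our starting point is
the theorem of Chepyzhov, Ilyin and Zelik \cite{CIZ}: if $\beta=0$ and $g\in H^1$,
then the damped Euler system has a strong attractor $\A_0$ in $H^1$, and
$\dist_{H^1}(\A_\nu,\A_0)\to0$ as $\nu\to0^+$. Here and below $\dist$ is the
non-symmetric Hausdorff distance. The condition $\beta=0$ is essential for their
proof, since it prevents the wall from generating vorticity.

On finite time intervals the inviscid limit with condition \eqref{Navier} was
justified for bounded vorticity in \cite{CMR}, and for vorticity in $L^p$, $p>2$,
in \cite{LNP}; see also \cite{DW,Kel}. The closest work is that of Demmel
\cite{Dem}. In simply connected domains he proved convergence in
$C([0,T];W^{1,p})$, along subsequences, for $1<p<\infty$ and
$|\beta_\nu|\le C\nu^{-\gamma}$, where
$\gamma<\min\{\frac{p-1}{2p^2},\frac1{4p}\}$. Integrable vorticity has been treated
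in the absence of boundaries \cite{BBC,CCS,CNSS}. Convergence in $L^2$ to a smooth
Euler flow holds for positive friction of order $\nu^{-\gamma}$ with any $\gamma<1$
\cite{Pad}, while for \eqref{noslip} it is a well-known open problem \cite{Kato}.
Separation of stationary boundary layers has been established for the Prandtl
equations \cite{DM}. Smooth limits of stationary undamped flows were classified in
\cite{GXX}.

We prove two results. The first (Theorems~\ref{T:Euler} and \ref{T:conv}) is as
follows. Let $g\in L^2$ and $\curl g\in L^p$, where $1\le p<\infty$. Then the damped
Euler system has an attractor $\A_0$ that is compact in the norm
$|u|_p=\|u\|_{L^1}+\|\curl u\|_{L^p}$, and
\[
\lim_{\nu\to0^+}\ \sup_{u\in\A_\nu}\ \inf_{v\in\A_0}|u-v|_p=0
\]
for every bounded family $\beta_\nu$. For $p>1$ this is convergence in $W^{1,p}$,
and it persists if $|\beta_\nu|\le C\nu^{-\gamma}$ with $\gamma<\gamma_p$, where
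\begin{equation}\label{gp}
\gamma_p=\frac{(p-1)(p+4)}{8p^2}\quad(p\le2),\qquad
\gamma_p=\frac{2p-1}{4p^2}\quad(p\ge2).
\end{equation}
The theorem of \cite{CIZ} is the case $p=2$, $\beta=0$. For every $p>1$ the number
$\gamma_p$ exceeds the exponent known for the Cauchy problem. The statement is
false for $p=\infty$ and for $\gamma\ge1/(2p)$ (Remark~\ref{R:disc}).

One would most like to have such a theorem, in the energy norm, for the no-slip
condition. Our second and main result (Theorem~\ref{T:fail}) shows that this is
impossible. Let $\Omega$ be any doubly connected domain not bounded by concentric
circles, let $U$ be the potential flow in $\Omega$ with unit circulation, and let
$g=rU$. Then $\A_0=\{U\}$. Nevertheless, there is $\varepsilon=\varepsilon(\Omega)>0$
such that for $r\le\varepsilon$ and $\nu\le\varepsilon r$ \emph{every} stationary
solution of \eqref{NS}, \eqref{noslip} satisfies
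\[
(u,U)_{L^2}\le\|U\|_{L^2}^2-\varepsilon .
\]
In other words, the flux around the island stays below its inviscid value by a
fixed amount. Hence $\A_\nu$ does not approach $\A_0$, even weakly, along any
sequence $\nu\to0^+$. The same holds for \eqref{Navier} with
$\beta_\nu\ge\nu^{-1/2}$. This includes a range of friction in which the finite time
limit is valid. No boundary layer ansatz and no assumption on the streamlines is
used.

Some questions remain open. We do not decide the range
$\gamma_p\le\gamma<1/(2p)$ in the norm $|\cdot|_p$, or the range
$3/16\le\gamma<1/2$ in $L^2$ for smooth forces. The counterexample needs an island,
and it says nothing about the no-slip problem on a fixed time interval.

The paper is organized as follows. Section~\ref{S2} contains preliminaries. In
Section~\ref{S3} we construct $\A_0$. In Section~\ref{S4} we estimate the vorticity
generated by the wall and prove the convergence. Section~\ref{S5}, which can be
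read independently of Section~\ref{S4}, deals with the no-slip condition.

\section{Equations and function spaces}\label{S2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product in
$L^2(\Omega)$, $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, and $\oint$ for integrals
with respect to arc length. We set $a^\perp=(-a_2,a_1)$, $\tau=n^\perp$,
$\omega=\curl u$, $G=\curl g$, and
\begin{gather*}
\cH=\{u\in L^2:\ \Div u=0,\ u\cdot n|_{\partial\Omega}=0\},\\
\cX^p=\{u\in\cH:\ \omega\in L^p\},\qquad |u|_p=\|u\|_1+\|\omega\|_p .
\end{gather*}
As usual, $g\in\cH$. Every $u\in\cH$ has the orthogonal decomposition
$u=K\omega+u_c$. Here $K=\nabla^\perp\Delta_D^{-1}$, $\Delta_D$ is the Dirichlet
Laplacian, and $u_c$ lies in the finite dimensional space of smooth curl free fields
in $\cH$. The kernel of $K$ satisfies
\begin{equation}\label{kernel}
|K(x,y)|\le C|x-y|^{-1},\qquad|\nabla_xK(x,y)|\le C|x-y|^{-2}.
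\end{equation}
The operator $K$ is compact in $L^1$, and is bounded from $H^1$ to $H^2$ and from
$L^p$ to $W^{1,p}$, $1<p<\infty$. Thus $|\cdot|_p$ is equivalent to the
$W^{1,p}$-norm for $p>1$. For $u\in\cX^p\cap H^1$ we have
\begin{equation}\label{trace}
\|u\|_{L^p(\partial\Omega)}\le C|u|_p,\qquad1\le p<\infty .
\end{equation}
For $p=1$ this follows from the positivity of the Poisson kernel. The smooth fields
\begin{equation}\label{approx}
u^{\epsilon}=Ke^{\epsilon\Delta_D}\omega+u_c
\end{equation}
satisfy $\|u^\epsilon\|\le\|u\|$, and tend to $u\in\cX^p$ in both $\cH$ and $\cX^p$.

Let $d(x)=\dist(x,\partial\Omega)$ and $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$,
where $\delta\le\delta_0(\Omega)$ is small.

\begin{lemma}\label{L:strip}
If $v\cdot n|_{\partial\Omega}=0$ and $2\le q<\infty$, then
\begin{equation}\label{Hardy}
\int_{\Omega_\delta}|v\cdot\nabla d|^2\le
C\min\bigl\{\delta^{3-2/q}\|v\|_{W^{1,q}}^2,\ \delta^3\|v\|_{H^1}\|v\|_{H^2}\bigr\}.
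\end{equation}
If $u\in\cX^1$, then $\delta^{-1}\int_{\Omega_\delta}|u\cdot\nabla d|$ is bounded by
$C|u|_1$ and tends to zero as $\delta\to0$.
\end{lemma}

\begin{proof}
Integration along normals bounds the left-hand side of \eqref{Hardy} by
$C\delta^2\int_{\Omega_\delta}|\nabla v|^2$. We then use either H\"older's inequality
or the trace inequality $\oint f^2\le C\|f\|\|f\|_{H^1}$ on the curves $d=\mathrm{const}$.

Since $K(x,y)\cdot n(x)=0$ for $x\in\partial\Omega$, \eqref{kernel} gives
\[
|K(x,y)\cdot\nabla d(x)|\le C\min\{|x-y|^{-1},\delta|x-y|^{-2}\},\qquad x\in\Omega_\delta .
\]
The part of $\Omega_\delta$ in a disc of radius $\rho$ has area at most
$C\delta\rho$. So the integral of this expression over $\Omega_\delta$ is at most
$C\delta$, which proves the bound. The limit is zero for smooth $u$, and hence for
all $u$ by \eqref{approx}.
\end{proof}

The next lemma is the symmetrization of Delort and Schochet \cite{Del,Sch}.

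\begin{lemma}\label{L:sym}
For each solenoidal $v\in C_0^\infty(\Omega)$ the quadratic form
$\int u\otimes u:\nabla v$ is continuous on $\cX^1$ in the norm $|\cdot|_1$.
\end{lemma}

\begin{proof}
It suffices to bound the form by $C_v|u|_1^2$ for smooth $u$. Since
\begin{equation}\label{Lamb}
(u,\nabla)u=\omega u^\perp+\tfrac12\nabla|u|^2,
\end{equation}
the form equals $\int\omega\,u\cdot v^\perp$. Extend $\omega$ by zero and write
\begin{equation}\label{local}
u=K_0*\omega+w,\qquad K_0(x)=x^\perp/(2\pi|x|^2).
\end{equation}
The field $w$ is harmonic in $\Omega$, so on compact subsets it is bounded, with its
derivatives, by $C|u|_1$. The contribution of $K_0*\omega$ is
$\frac12\iint K_0(x-y)\cdot(v^\perp(x)-v^\perp(y))\,\omega(x)\omega(y)$, and the kernel
here is bounded.
\end{proof}

We recall the standard facts about the viscous problem; see \cite{CMR,Kel,Tem}.
Solutions satisfy
\begin{equation}\label{energy}
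\frac12\frac d{dt}\|u\|^2+r\|u\|^2+\nu\|\omega\|^2
+\nu\oint_{\partial\Omega}\beta|u|^2=(g,u),
\end{equation}
where the boundary term is omitted for \eqref{noslip}. If $|\beta|\le b$ with
$b\ge1$, the trace inequality bounds this term by
$\frac\nu2\|\omega\|^2+C\nu b^2\|u\|^2$. So the system is dissipative in $\cH$ if
$\nu b^2$ is small, and also if $\beta\ge0$ or \eqref{noslip} holds. It then has a
global attractor $\A_\nu$, which is bounded in $H^2$ and is the union of all bounded
complete trajectories. In the first case
\begin{equation}\label{L2}
\|u\|\le\|g\|/(r-C\nu b^2),\qquad u\in\A_\nu .
\end{equation}
Stationary solutions exist, belong to $\A_\nu$, and are smooth up to the boundary
if $g$ is.

For a bounded drift $u(t)\in\cH$, let $P_u^\nu(t,s)$ be the evolution operator of
\begin{equation}\label{lin}
\partial_t\theta+u\cdot\nabla\theta+r\theta=\nu\Delta\theta,\qquad\theta|_{\partial\Omega}=0 .
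\end{equation}
By Nash's estimate \cite{Nash} (see also \cite[Section 4]{Dem}),
\begin{equation}\label{Nash}
\|P_u^\nu(t,s)f\|_q\le Ce^{-r(t-s)}\bigl(\nu(t-s)\bigr)^{1/q-1/p}\|f\|_p,
\qquad1\le p\le q\le\infty,
\end{equation}
where $C$ is independent of $u$ and $\nu$, and $C=1$ for $p=q$.

\section{Global attractor for the damped Euler system}\label{S3}

For a time interval $I$, let $\mathcal V(I)$ be the set of weakly continuous
$u:I\to\cH$ with $\omega\in L^\infty_{\rm loc}(I;L^1)$. We first adapt to bounded
domains a uniqueness theorem from \cite{CNSS}, using the logarithmic estimate of
\cite{BC}.

\begin{lemma}\label{L:uniq}
Let $u\in\mathcal V([0,T])$. A bounded, $*$-weakly continuous solution of
$\partial_t\theta+\Div(u\theta)=0$ in $\mathcal D'((0,T)\times\Omega)$ is determined
by $\theta(0)$.
\end{lemma}

\begin{proof}
Let $\theta(0)=0$ and $|\theta|\le1$. By Lemma~\ref{L:strip},
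\[
e(\delta):=\delta^{-1}\int_0^T\!\!\int_{\Omega_\delta}|u\cdot\nabla d|\to0 .
\]
Cutting off test functions in $\Omega_\delta$, we see that
$\rho^\pm=(1\pm\theta)1_\Omega$ solve the continuity equation in $\R^2$ with velocity
$u1_\Omega$. We use the superposition principle \cite[Theorem 8.2.1]{AGS}: a
nonnegative solution of finite mass with square integrable velocity is the family of
time marginals of a measure concentrated on integral curves. Since
$\rho^+(0)=\rho^-(0)$, we obtain a finite measure $\mu$ on pairs of integral curves
$(X^+,X^-)$ such that $X^+(0)=X^-(0)$ and $X^\pm(t)$ has density $\rho^\pm(t)\le2$.

A curve that reaches $\partial\Omega$ either starts in $\Omega_\delta$ or crosses it.
Such curves therefore have measure at most $|\Omega_\delta|+2e(\delta)$, that is, zero.
So it suffices to show that $X^+=X^-$ for almost all pairs that stay in a given
compact set $E\subset\Omega$. We restrict $\mu$ to these pairs.

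For $f\in L^1(\R^2)$ we have
\[
|K_0*f(x)-K_0*f(y)|\le|x-y|\,\bigl(Wf(x)+Wf(y)\bigr).
\]
Here $Wf$ is a constant times the sum of the maximal function of $f$ and the maximal
truncated singular integral of $f$ with kernel $\nabla K_0$. To see this, split the
convolution at distance $2|x-y|$ from $x$ and use Taylor's formula in the outer part.
The operator $W$ is bounded in $L^2$ and is of weak type $(1,1)$ \cite{St}.

Given $\kappa>0$, truncate $\omega=\omega'+\omega''$ so that $\omega'$ is bounded and
$\int_0^T\|\omega''\|_1dt\le\kappa$. By \eqref{local},
\[
\frac d{dt}\log\bigl(\epsilon+|X^+-X^-|\bigr)\le C_E+Z'+\min\{Z'',Y/\epsilon\}.
\]
Here $Z'$, $Z''$, $Y$ are the sums of the values at $X^+$ and $X^-$ of $W\omega'$,
$W\omega''$, $|K_0*\omega''|$, respectively. With respect to $dt\otimes\mu$, the
function $Z'$ is integrable, $\{Z''>s\}$ has measure at most $C\kappa/s$, and
$\{Y>s\}$ has measure at most $Cs^{-3/2}$. Using the first of these bounds for
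$1<s<\epsilon^{-3}$ and the second for larger $s$, we obtain
\[
\int\log\bigl(1+\epsilon^{-1}\sup_t|X^+-X^-|\bigr)d\mu\le C_{E,\kappa}+C\kappa\log(1/\epsilon).
\]
Letting $\epsilon\to0$ gives $\mu\{X^+\ne X^-\}\le C\kappa$. As $\kappa$ is arbitrary,
$\rho^+=\rho^-$.
\end{proof}

Smoothing $u$, we obtain for each $f\in L^\infty$ a bounded solution with
$\theta(s)=f$ and $\|\theta(t)\|_q\le\|f\|_q$. By uniqueness for the time reversed
problem, equality holds. We set $P_u^0(t,s)f=e^{-r(t-s)}\theta(t)$. These operators
form an evolution family and extend to all $L^q$, with
\begin{equation}\label{iso}
\|P_u^0(t,s)f\|_q=e^{-r(t-s)}\|f\|_q .
\end{equation}

\begin{lemma}\label{L:stab}
Let $\nu_j\ge0$, $\nu_j\to0$, and let $u_j\to u\in\mathcal V([s,t])$ in
$L^1((s,t)\times\Omega)$, where the $u_j$ are drifts for which $P^{\nu_j}_{u_j}$ has
been defined. Then $P^{\nu_j}_{u_j}(t,s)f\to P_u^0(t,s)f$ in $L^p$ for every
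$f\in L^p$, $1\le p<\infty$.
\end{lemma}

\begin{proof}
By density we may take $f$ bounded. The solutions are uniformly bounded, and are
equicontinuous in time as distributions. By Lemma~\ref{L:uniq} they converge weakly
at time $t$ to $P_u^0(t,s)f$. By \eqref{Nash} and \eqref{iso} their $L^2$-norms do not
exceed that of the limit. Hence the convergence is strong.
\end{proof}

\begin{definition}\label{D:sol}
A function $u\in\mathcal V(I)$ is a (Lagrangian) solution of the damped Euler system if
\begin{equation}\label{weak}
\frac d{dt}(u,v)+r(u,v)=\int u\otimes u:\nabla v+(g,v)
\end{equation}
for all solenoidal $v\in C_0^\infty(\Omega)$, and, for all $s\le t$ in $I$,
\begin{equation}\label{Duh}
\omega(t)=P_u^0(t,s)\omega(s)+\int_s^tP_u^0(t,t')G\,dt' .
\end{equation}
We denote by $\cK_R^+$ the set of solutions on $[0,\infty)$ with
$\|\omega(0)\|_p\le R$ and $\|u(t)\|\le Re^{-rt}+\|g\|/r$. We denote by $\cK$ the
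translation invariant set of solutions on $\R$ with $\sup_t\|\omega(t)\|_p<\infty$ and
$\|u(t)\|\le\|g\|/r$. Finally, $\A_0=\{u(0):u\in\cK\}$.
\end{definition}

For $p\ge2$ these conditions are no restriction. Let $g\in\cX^2$, and let
$u\in L^\infty_{\rm loc}(I;H^1)$ be a weak solution. The two sides of \eqref{Duh} are
$L^2$ solutions of the same linear equation. By the renormalization theorem of
\cite{DL}, bounded smooth functions of their difference (multiplied by $e^{rt}$) solve
the equation of Lemma~\ref{L:uniq}. So \eqref{Duh} holds. Moreover, by
\cite[Theorem~3.2]{CIZ}, such solutions exist for all data in $\cX^2$, and all of them
satisfy \eqref{energy} with $\nu=0$. This gives the bounds on $\|u(t)\|$. In particular,
for $p\ge2$ the set $\A_0$ is the attractor of \cite{CIZ}.

\begin{lemma}\label{L:comp}
Let $g\in\cX^p$, $f\in L^p$, $1\le p<\infty$, and $0\le\nu_j\to0$. Let $u_j$ be weak
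solutions of \eqref{NS} on $[t_j,\infty)$ with viscosities $\nu_j$ and forces
$g_j\to g$ in $\cH$, uniformly bounded in $\cH$. Here either $t_j\equiv0$, or
$t_j\to-\infty$ and $f=0$. Suppose that
\begin{equation}\label{rep}
\omega_j(t)=P^{\nu_j}_{u_j}(t,t_j)f+\int_{t_j}^tP^{\nu_j}_{u_j}(t,s)G\,ds+\rho_j(t),
\end{equation}
where $\rho_j(t)\to0$ in $L^p$ locally uniformly in $t$. Then a subsequence converges
for every $t$, weakly in $\cH$ and strongly in $\cX^p$, to a solution in the sense of
Definition~\ref{D:sol}.
\end{lemma}

\begin{proof}
The functions $(u_j(t),v)$, with $v$ as in \eqref{weak}, are equicontinuous. So along
a subsequence $u_j(t)\to u(t)$ weakly in $\cH$ for every $t$. Since $K$ is compact,
this convergence is strong in $L^1$. Splitting $f$ and $G$ into bounded parts and parts
that are small in $L^1$, we see from \eqref{rep} that the sequence $\omega_j(t)$ is
uniformly integrable. Hence $u\in\mathcal V$. Lemma~\ref{L:stab} and dominated
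convergence now show that the right-hand side of \eqref{rep} converges in $L^p$ to the
same expression with $P_u^0$ and without $\rho_j$. This implies \eqref{Duh}.
Lemma~\ref{L:sym} gives \eqref{weak}.
\end{proof}

\begin{theorem}\label{T:Euler}
Let $g\in\cX^p$, $1\le p<\infty$. Every $u^0\in\cX^p$ is the initial value of a solution
in $\cK_R^+$ with $R=\max\{\|u^0\|,\|\curl u^0\|_p\}$. The set $\A_0$ is nonempty and
compact in $\cX^p$, and for every $R$
\[
\lim_{t\to\infty}\dist_{\cX^p}\bigl(\{u(t):u\in\cK_R^+\},\A_0\bigr)=0 .
\]
\end{theorem}

\begin{proof}
For the existence, smooth $u^0$ and $g$ by \eqref{approx}, take the corresponding
$H^1$ solutions, and apply Lemma~\ref{L:comp} with $f=\curl u^0$.

Let $u_j\in\cK_R^+$ and $T_j\to\infty$. By \eqref{iso} and \eqref{Duh}, the functions
$u_j(\cdot+T_j)$ satisfy \eqref{rep} with $t_j=-T_j$, $f=0$ and
$\|\rho_j(t)\|_p\le Re^{-r(t+T_j)}$. Their limit belongs to $\cK$, which proves the
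attraction property. Elements of $\cK$ satisfy $\|\omega(t)\|_p\le\|G\|_p/r$, so the same
argument with $u_j\in\cK$ and $t_j=-j$ proves compactness.
\end{proof}

\section{Upper semi-continuity of the attractors for the Navier condition}\label{S4}

\begin{theorem}\label{T:conv}
Let $g\in\cX^p$, $1\le p<\infty$, and $|\beta_\nu|\le C_0\nu^{-\gamma}$, where $\gamma=0$
if $p=1$, and $0\le\gamma<\gamma_p$ if $p>1$. Then the attractors of \eqref{NS},
\eqref{Navier} satisfy
\[
\lim_{\nu\to0^+}\dist_{\cX^p}(\A_\nu,\A_0)=0 .
\]
\end{theorem}

We put $b=\max\{1,C_0\}\nu^{-\gamma}$ and note that $\gamma<3/16$. Let $u$ be a complete
trajectory on $\A_\nu$, with $\nu$ small. All estimates below are uniform in $u$. As in
\cite{LNP,Dem}, we separate the vorticity coming from the wall:
\[
\omega=\xi+\eta,\qquad\xi(t)=\int_{-\infty}^tP_u^\nu(t,s)G\,ds,\qquad
v=K\xi,\qquad w=u-v .
\]
Then $\|\xi(t)\|_p\le\|G\|_p/r$. Since $G\in H^{-1}$, approximation by
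$e^{\epsilon\Delta_D}G$ shows that $\xi$ is the energy solution, of class
$L^\infty(\R;L^2)\cap L^2_{\rm loc}(\R;H^1_0)$. Hence $\eta$ solves the equation in
\eqref{lin} with boundary values $-\beta u\cdot\tau$. We set
\begin{gather*}
H=b\bigl(1+\sup_t\|u(t)\|_\infty\bigr),\qquad N_m=\sup_t\|\eta(t)\|_m,\\
\cS_\delta(u)=\sup_t\int_t^{t+1}\!\!\int_{\Omega_\delta}|u\cdot\nabla d|^2 .
\end{gather*}
Testing with $(\pm\eta-H)_+$ gives $|\eta|\le H$. Our aim is to show that $N_p\to0$.

A test function concentrated near the wall was used for this purpose in \cite{Dem},
together with a pointwise bound for the normal velocity. The following inequality
requires only a mean square bound. This is what allows us to reach $p=1$.

\begin{lemma}\label{L:layer}
For $m\in\{1,p\}$ and $0<\delta\le\delta_0$,
\begin{equation}\label{layer}
N_m^m\le C\Bigl(\frac\nu\delta\,b^m(1+N_m)^m+\delta H^m+\frac{H^m}\nu\,\cS_\delta(u)\Bigr).
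\end{equation}
\end{lemma}

\begin{proof}
Let $z=(1-d/\delta)_+$ and $\chi=1-z^3$. If $\delta_0$ is small, then
$\Delta\chi\le-3z/\delta^2$. Therefore
\[
u\cdot\nabla\chi+\nu\Delta\chi\le\frac{3z^2}\delta|u\cdot\nabla d|-\frac{3\nu z}{\delta^2}
\le\frac1\nu|u\cdot\nabla d|^2\,1_{\Omega_\delta}.
\]
We test the equation for $\eta$ with $B'(\eta)\chi$, where
$B(s)=(s^2+\epsilon^2)^{m/2}-\epsilon^m$ is convex and $sB'(s)\ge B(s)$. Letting
$\epsilon\to0$, we obtain
\[
\frac d{dt}\int|\eta|^m\chi+r\int|\eta|^m\chi\le
\frac{3\nu}\delta\oint_{\partial\Omega}|\beta u|^m+\frac{H^m}\nu\int_{\Omega_\delta}|u\cdot\nabla d|^2 .
\]
It remains to integrate from $-\infty$ and to use \eqref{trace}, \eqref{L2} and
$\int|\eta|^m(1-\chi)\le C\delta H^m$.
\end{proof}

We write $X\lesssim Y$ if $X\le C_\epsilon\nu^{-\epsilon}Y$ for every $\epsilon>0$, and put
\[
\lambda=\nu^{\frac12-\frac1p},\ \ \sigma=\nu^{\frac14-\frac1p}\quad(p\le2),\qquad
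\lambda=1,\ \ \sigma=\nu^{-\frac1{2p}}\quad(p\ge2).
\]

\begin{lemma}\label{L:xi}
Let $\nu\le\delta\le\delta_0$. If $p>1$, then $\|v\|_\infty\lesssim\lambda$ and
$\cS_\delta(v)\lesssim\delta^3\sigma^2$. If $p=1$, then $\|v\|_\infty\le C\nu^{-1/2}$ and
$\cS_\delta(v)\le o(1)\,\delta^3\nu^{-3/2}$ as $\nu\to0$.
\end{lemma}

\begin{proof}
For $1\le p<2$, \eqref{Nash} gives $\|\xi\|_4\le C\nu^{1/4-1/p}$. Splitting the kernel
\eqref{kernel} at distance $\sqrt\nu$, we get
\[
\|v\|_\infty\le C\bigl(\nu^{1/4}\|\xi\|_4+\nu^{1/2-1/p}\|\xi\|_p\bigr)\le C\lambda .
\]
For $p=2$ we use exponents slightly less than $2$, and for $p>2$ the Sobolev embedding.

For fixed $u$ the function $\xi$ depends linearly on $G$. If $G=G_1+G_2$, the energy
inequality gives
\[
\sup_t\Bigl(\|\xi(t)\|^2+\nu\int_t^{t+1}\|\nabla\xi\|^2\Bigr)\le CA^2,\qquad
A=\|G_1\|+\nu^{-1/2}\|G_2\|_{H^{-1}} .
\]
So $\cS_\delta(v)\le C\delta^3\nu^{-1/2}A^2$ by \eqref{Hardy}. For $p=1$ we can achieve
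$A=o(\nu^{-1/2})$, since $L^2$ is dense in $H^{-1}$. For $1<p\le2$ we take
$G_1=e^{\nu\Delta_D}G$. Then $\|G_1\|\le C\lambda$ and
\[
\|G_2\|_{H^{-1}}\le\int_0^\nu\|\nabla e^{s\Delta_D}G\|\,ds\le C\nu^{1-1/p},
\]
so that $A\le C\lambda$, as required.

For $p>2$ we split $G$ at height $\sigma$. The large part has squared $L^2$-norm at
most $C\sigma^{2-p}$, and contributes $C\delta^3\nu^{-1/2}\sigma^{2-p}=C\delta^3\sigma^2$.
The bounded part generates vorticity bounded by $\sigma/r$. By \eqref{Hardy} it
contributes $C_q\delta^{3-2/q}\sigma^2$, with $q$ arbitrarily large.
\end{proof}

\begin{lemma}\label{L:eta}
We have $N_p\to0$ as $\nu\to0^+$. If $p>1$, then $N_p\lesssim\nu^{\gamma_p-\gamma}$.
\end{lemma}

\begin{proof}
Since $w=K\eta+u_c$, we have $\|w\|_{W^{1,q}}\le C_qH$ for $2<q<\infty$. By
\eqref{Hardy}, the Gagliardo--Nirenberg inequality and \eqref{kernel},
\begin{gather}
\cS_\delta(w)\le C_q\delta^{3-2/q}H^2,\label{w1}\\
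\|w\|_\infty\le C_q\|w\|^\vartheta H^{1-\vartheta},\quad\vartheta=\frac{q-2}{2q-2},\qquad
\|w\|_\infty\le C\bigl(1+\sqrt{N_1H}\bigr).\label{w2}
\end{gather}

Let $p=1$, so that $b$ is bounded. Then $\|w\|\le C\nu^{-1/2}$, and \eqref{w2} with
$q=4$ gives $H\le C\nu^{-1/2}+C\nu^{-1/6}H^{2/3}$. Thus $H\le C\nu^{-1/2}$. We use
\eqref{layer} with $\delta=L\nu$, $L\ge1$, and \eqref{w1} with $q=8$:
\[
N_1\le CL^{-1}(1+N_1)+CL\nu^{1/2}+o(1)L^3+CL^{11/4}\nu^{1/4}.
\]
Letting first $\nu\to0$ and then $L\to\infty$, we obtain $N_1\to0$.

Let $p>1$. Now $\|w\|\le C$, and $\cS_\delta(u)\lesssim\delta^3(\sigma^2+H^2)$ for
$\delta\ge\nu$. We claim that for small $\nu$
\begin{equation}\label{H}
H\le C_2\,b\bigl(\lambda+\sup_t\|v\|_\infty\bigr)\lesssim b\lambda,
\end{equation}
where $C_2$ is a large constant. If not, then $H\ge b\lambda$, and the two inequalities
in \eqref{w2} give $H\lesssim b^2$ and $H\le Cb^2N_1$. In particular, $N_1>0$. Take
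$\delta=\nu^{1-\kappa}b^3/H\in[\nu,\delta_0]$ with a small fixed $\kappa>0$. Since
$\sigma^2\le\nu^{-1/2}\lambda^2$ and $\lambda\ge1$, the three terms in \eqref{layer}
with $m=1$ yield
\[
N_1\lesssim N_1\Bigl(\nu^\kappa+\nu^{1-\kappa}b^4+\nu^{-3\kappa}\bigl(\nu^{3/2}b^8+\nu^2b^{10}\bigr)\Bigr).
\]
As $\gamma<3/16$, the bracket is bounded by a positive power of $\nu$. This
contradiction proves \eqref{H}.

We have $b\lambda\le C\sigma$, so $\cS_\delta(u)\lesssim\delta^3\sigma^2$. We apply
\eqref{layer} with $m=p$ and $\delta=\nu^{1/2}\sigma^{-1/2}\lambda^{-p/4}$. By \eqref{gp},
\[
\nu/\delta=\lambda^p\delta^3\sigma^2/\nu=\nu^{p\gamma_p},
\]
and $\delta\lambda^p\le\nu^{p\gamma_p}$ because $\lambda^{p/2}\le\sigma$. Hence
$N_p\lesssim\nu^{\gamma_p-\gamma}(1+N_p)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
Let $\nu_j\to0$, and let $u_j$ be complete trajectories on $\A_{\nu_j}$. By
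Lemma~\ref{L:eta} they satisfy \eqref{rep} with $t_j=-j$ and $f=0$. By
Lemma~\ref{L:comp} and \eqref{L2}, a subsequence of $u_j(0)$ converges in $\cX^p$ to
$u(0)$ for some $u\in\cK$. Since the points $u_j(0)\in\A_{\nu_j}$ are arbitrary, the
theorem follows.
\end{proof}

\begin{remark}\label{R:disc}
Let $\Omega$ be the unit disc, $g=rx^\perp$, and let $\beta\ge0$ be constant. By
\eqref{Duh}, $\A_0=\{x^\perp\}$. With $\kappa=\sqrt{r/\nu}$ and the modified Bessel
functions $I_0,I_1$, the circular flow with vorticity
\[
\omega=2-\frac{(2+\beta)\,\kappa I_0(\kappa|x|)}{\kappa I_0(\kappa)+\beta I_1(\kappa)}
\]
is a stationary solution of \eqref{NS}, \eqref{Navier}. For $1\le p\le\infty$ the norm
$\|\omega-2\|_p$ is comparable to $\min\{2+\beta,\nu^{-1/2}\}\,\nu^{1/(2p)}$. So
Theorem~\ref{T:conv} fails for $\gamma\ge1/(2p)$, and it fails for $p=\infty$ even if
$\beta=0$. Note that $2p\gamma_p\to1$ as $p\to\infty$.
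\end{remark}

\section{Failure of the vanishing viscosity limit for the no-slip condition}\label{S5}

Let $\Omega$ be doubly connected, with outer boundary $\Gamma_0$ and inner boundary
$\Gamma_1$. Let $U=\nabla^\perp\Psi$, where
\[
\Delta\Psi=0,\qquad\Psi|_{\Gamma_0}=0,\qquad\Psi|_{\Gamma_1}=Q_0>0,\qquad
\oint_{\Gamma_1}\partial_n\Psi=1 .
\]
We take $g=rU$, so that $G=0$. For $u\in\cK$, \eqref{Duh} gives $\omega=0$. Thus
$u=a(t)U$, and $a'+ra=r$ by \eqref{weak}. Hence $\A_0=\{U\}$.

\begin{theorem}\label{T:fail}
Suppose that $\Gamma_0$ and $\Gamma_1$ are not concentric circles. Then there is
$\varepsilon>0$, depending only on $\Omega$, with the following property. Let
$0<r\le\varepsilon$, $0<\nu\le\varepsilon r$ and $g=rU$. Impose either \eqref{noslip}, or
\eqref{Navier} with $\beta\ge\nu^{-1/2}$. Then every stationary solution of \eqref{NS}
satisfies
\[
(u,U)\le\|U\|^2-\varepsilon .
\]
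In particular, $\dist_{L^2}(\A_\nu,\A_0)\ge\varepsilon/\|U\|$, and there is no sequence
$\nu\to0^+$ along which $\A_\nu$ approaches $\A_0$ in the weak topology of $\cH$.
\end{theorem}

By the scaling $(u,r,\nu,g)\mapsto(au,ar,a\nu,a^2g)$, the no-slip attractors also fail to
converge for any fixed $r>0$ and $g=\Lambda U$ with $\Lambda\ge r^2/\varepsilon$.

The idea of the proof is the following. If $u$ is close to $U$, the boundary layer must
carry the vorticity flux $|U|^2/2$ along the wall. We show that for small $r$ this flux
is almost constant, whereas $|U|$ is not. To do so we integrate over regions bounded by
streamlines, as in the Prandtl--Batchelor theory \cite{Bat,GXX}. Curves supplied by the
maximum principle were used in a related way by Amick \cite{Am}. The smallness of
oscillations along streamlines of a fast flow was exploited in \cite{FKR}.

Below, constants depend only on $\Omega$ unless indicated otherwise. We assume that
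$r\le1$ and that $\delta=\sqrt{\nu/r}$ is small. Let $u=\nabla^\perp\psi$ be a stationary
solution, with $\psi=0$ on $\Gamma_0$ and $\psi=Q$ on $\Gamma_1$. Then
\begin{equation}\label{vort}
u\cdot\nabla\omega+r\omega=\nu\Delta\omega .
\end{equation}
Green's formula gives $(u,U)=Q$ and $\|U\|^2=Q_0$. Put
$Y=\|\omega\|^2+\oint_{\partial\Omega}\beta|u|^2$, omitting the last term for
\eqref{noslip}. By \eqref{energy},
\begin{equation}\label{en}
\delta^2Y+\|u\|^2=Q,\qquad\|u\|\le\|U\|,\qquad\|u-U\|^2\le Q_0-Q .
\end{equation}
We may assume that $Q\ge Q_0/2$, since otherwise there is nothing to prove. The
difference $\|\nabla u\|^2-\|\omega\|^2$ is at most $C\oint_{\partial\Omega}|u|^2$, so
\begin{equation}\label{Y}
\|\nabla u\|^2\le Y,\qquad\oint_{\partial\Omega}|u|^2\le\sqrt\nu\,Y .
\end{equation}

We next describe the streamlines. Let $\varrho=\min\{|\psi|,|\psi-Q|\}$. A \emph{level}
is a number $s\in(0,Q/2)$ such that $\pm s$ and $Q\pm s$ are regular values of $\psi$.
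By Sard's theorem almost every $s\in(0,Q/2)$ is a level. Let $T_s$ be the union of the
two components of $\{x\in\overline\Omega:\varrho\le s\}$ that contain $\Gamma_0$ and
$\Gamma_1$. They are distinct because $s<Q/2$.

The components of $\Omega\setminus T_s$ are called the \emph{cells} of level $s$. They
are finite in number and are bounded by smooth closed streamlines on which $\varrho=s$.
Exactly one of them, the \emph{main cell} $M_s$, is an annulus separating $\Gamma_0$
from $\Gamma_1$. The others are topological discs, and lie in the layer
$L_s=\Omega\setminus\overline{M_s}$. This layer consists of two annuli adjacent to the
walls. For levels $s<s'$, each cell of level $s'$ is compactly contained in a cell of
level $s$, and $M_{s'}\subset M_s$.

For levels $s<s'$ define
\[
\chi_{s,s'}=\frac{(\varrho-s)_+}{s'-s}\ \text{ on }T_{s'},\qquad
\chi_{s,s'}=1\ \text{ elsewhere}.
\]
This function $\chi$ is Lipschitz, vanishes on $T_s$, and satisfies
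$u\cdot\nabla\chi=0$. Its gradient vanishes outside $T_{s'}\cap\{s<\varrho<s'\}$ and is
bounded by $|u|/(s'-s)$. Let $M$ be a cell of level $s$, and let $v=\omega$ or
$v=(\pm\omega-a)_+$ with $a\ge0$. Testing \eqref{vort} with $\chi^2v1_M$ gives
\begin{equation}\label{Cacc}
\int_M|\nabla(\chi v)|^2+\delta^{-2}\int_M\chi^2v^2\le\int_Mv^2|\nabla\chi|^2 .
\end{equation}

For a level $c$ and $0\le s<s'\le c$ we also have
\begin{equation}\label{cubic}
\begin{gathered}
\int_{L_c\cap\{s<\varrho<s'\}}|u|^3\le k\,(s'-s),\\
k=k(c):=C\Bigl(\oint_{\partial\Omega}|u|^2+\|u\|_{L^2(L_c)}\|\nabla u\|\Bigr).
\end{gathered}
\end{equation}
Indeed, on each component of $L_c$ choose $h(\psi)$ so that $h'(\psi)$ is the indicator
of $\{s<\varrho<s'\}$ and $h(\psi)=0$ on the bounding streamline. Then $|h|\le4(s'-s)$,
and \eqref{cubic} follows by integrating
$\Div(h(\psi)|\nabla\psi|\nabla\psi)$.

The key step is a pointwise bound for the vorticity in a cell. It uses the transport
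term in \eqref{vort} in an essential way.

\begin{lemma}\label{L:sup}
Let $t\le c$ be levels, let $k=k(c)$, and let $M$ be a cell of level $t$. Put
$\ell=\min\{\diam M,\diam\Gamma_1\}$. Then
\[
\max_{\overline M}\omega^2\le C_1\|\omega\|^2\,\mathfrak m,\qquad
\mathfrak m=\max\Bigl\{\frac rt,\ \frac{\sqrt k}{\ell^{3/2}t},\ \frac{\nu^3k^2}{t^7}\Bigr\}.
\]
\end{lemma}

\begin{proof}
For levels $s\le t$ let $M(s)$ be the cell of level $s$ containing $M$. Once $M(s)$ is
the main cell, it remains so as $s$ decreases. Hence on one of the intervals
$(t/2,3t/4)$, $(3t/4,t)$ all the $M(s)$ are of the same type. In this interval choose
levels $t_0>t_1>\cdots$ with $t_j-t_{j+1}$ comparable to $2^{-j/4}t$. Let $S_j$ be the
maximum of $|\omega|$ on $\overline{M(t_j)}$. We shall prove that, for $C_1$ large,
\begin{equation}\label{double}
S_j^2>4^jC_1\|\omega\|^2\mathfrak m\quad\Longrightarrow\quad S_{j+1}\ge2S_j .
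\end{equation}
Since $\omega$ is bounded, the premise must then fail for $j=0$, which is the assertion.

Suppose that \eqref{double} is false for some $j$. Put $S=S_j$, $s_0=t_{j+1}$,
$s_2=t_j$, $D=s_2-s_0$, and choose a level $s_1$ in the middle third of $(s_0,s_2)$.
Then $|\omega|\le2S$ in $M(s_0)$. Only \eqref{vort} is used below, so we may assume that
$\omega(x_0)=S$ at some $x_0\in\overline{M(s_2)}$. Let
\[
A=\{\omega>S/4\},\qquad X=\int_{A\cap L_c\cap\{s_0<\varrho<s_2\}}|u|^2 .
\]
Chebyshev's inequality gives $|A|\le16\cdot4^{-j}/(C_1\mathfrak m)$, and \eqref{cubic}
gives $X\le(kD)^{2/3}|A|^{1/3}$. We have $4^{-j}t\le CD$ and $4^{-j}t^7\le CD^7$. So
the three terms in $\mathfrak m$ yield, respectively,
\begin{equation}\label{small}
r|A|\le\kappa D,\qquad|A|X\le\kappa\ell^2D^2,\qquad\nu X\le\kappa D^3,
\end{equation}
where $\kappa\to0$ as $C_1\to\infty$. Let
$F=\chi_{s_0,s_1}(\omega-S/4)_+1_{M(s_0)}$. By \eqref{Cacc},
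\begin{equation}\label{F}
\|\nabla F\|\le CS\sqrt X/D .
\end{equation}

The set $M(s_1)\setminus\overline{M(s_2)}$ consists of one or two annuli contained in
$L_c$. The component of $\{\omega>3S/4\}$ containing $x_0$ cannot lie in $M(s_1)$,
because a solution of \eqref{vort} has no positive interior maximum. Hence one of these
annuli, say $N$, is crossed by a simple polygonal arc $P_+$ on which $\omega>3S/4$.

The annulus $N$ surrounds a connected set of diameter at least $\ell$, namely
$\overline M$ or $\Gamma_1$. Choose the $x_1$-axis along a diameter of this set. By
\eqref{F} and \eqref{small}, for small $\kappa$,
\[
\int\sup_{x_2}F\,dx_1\le|A|^{1/2}\|\nabla F\|\le CS\sqrt\kappa\,\ell<S\ell/4 .
\]
So $F<S/4$ on some vertical line meeting this set. That line contains a segment $P_-$
which crosses $N$ and on which $\omega<S/2$. The arcs $P_+$ and $P_-$ are disjoint and
cut $N$ into two Jordan domains. Let $R$ be one of them.

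Between the values of $\psi$ on the two boundary curves of $N$ there is an open
interval of length $s_2-s_1$ on which $s_1<\varrho<s_2$. Let $f$ be the tent function of
height one on this interval. Let $B$ be smooth, with $B=0$ on $(-\infty,S/2]$, $B=S$ on
$[3S/4,\infty)$, and $|B'|+S|B''|\le C$. Write $f(\psi)u=\nabla^\perp\Phi(\psi)$, where
$\Phi'=f$. The boundary of $R$ consists of $P_+$, $P_-$ and two arcs of streamlines.
Therefore Stokes' formula gives
\[
\Bigl|\int_Rf(\psi)\,u\cdot\nabla B(\omega)\Bigr|
=\Bigl|\int_{\partial R}B(\omega)\,d\Phi(\psi)\Bigr|=\frac{S(s_2-s_1)}2\ge\frac{SD}6 .
\]
On the other hand, $f(\psi)B'(\omega)$ vanishes on $\partial R$, and
$\nabla\omega=\nabla F$ on the part of $R$ where $\omega>S/4$. Testing \eqref{vort} with
this function on $R$, and using \eqref{F} and \eqref{small}, we bound the same integral by
\[
C\Bigl(rS|A|+\frac\nu S\|\nabla F\|^2+\frac\nu D\sqrt X\,\|\nabla F\|\Bigr)
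\le CS\Bigl(r|A|+\frac{\nu X}{D^2}\Bigr)\le C\kappa SD .
\]
For small $\kappa$ this is a contradiction, and \eqref{double} is proved.
\end{proof}

We can now show that the layer obeys the laminar scaling.

\begin{lemma}\label{L:apr}
There is a level $c\ge\delta$ such that
\begin{equation}\label{apr}
Y\le\frac C\delta,\qquad\int_{L_c}|u|^2\le C\delta,\qquad k(c)\le C,\qquad
\oint_{\partial\Omega}|u|^2\le C\sqrt r .
\end{equation}
\end{lemma}

\begin{proof}
Let $E(s)=\delta^2Y+\int_{L_s}|u|^2$. By \eqref{en}, $E(c)\le4c$ for every level
$c>Q/4$. We claim that there is $C_*\ge2$ such that, whenever $c\ge C_*\delta$ and
$E(c)\le4c$, some level $s\in(c/2,3c/4)$ satisfies $E(s)\le4s$. Iterating, we reach a
level $c\in[\delta,C_*\delta]$ with $E(c)\le4c$. Then \eqref{apr} follows from \eqref{Y}
and \eqref{cubic}.

To prove the claim, note that $\nu\le\delta^2$, $\|\omega\|^2\le4c/\delta^2$ and
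$k(c)\le Cc/\delta$. Choose levels $t\in(c/5,c/4)$ and $t'\in(c/3,c/2)$. For the cell
$M_t$ we have $\ell=\diam\Gamma_1$ and $\mathfrak m\le C(c\delta)^{-1/2}$. So
Lemma~\ref{L:sup} gives
\[
\Lambda:=\max_{\overline{M_t}}|\omega|\le C\delta^{-1}(c/\delta)^{1/4}.
\]
By \eqref{Cacc} with $\chi_{t,t'}$ we obtain
$\int_{M_{t'}}\omega^2\le C\delta^2\Lambda^2/c$. By the coarea formula,
$\int_{c/2}^{3c/4}\bigl(\oint_{\partial M_s}|u|\bigr)ds\le\int_{L_c}|u|^2\le4c$. Hence there
is a level $s\in(c/2,3c/4)$ with $\oint_{\partial M_s}|u|\le C$.

Multiply \eqref{NS} by $u/r$ and integrate over $L_s$. The nonlinear term and the
pressure disappear, since $u$ is tangent to $\partial L_s$. By Green's formula each
component of $L_s$ contributes $\pm s$ to $\int_{L_s}U\cdot u$. Thus
\[
\int_{L_s}\bigl(\delta^2\omega^2+|u|^2\bigr)+\delta^2\oint_{\partial\Omega}\beta|u|^2
\le2s+\delta^2\Lambda\oint_{\partial M_s}|u| ,
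\]
again without the wall term for \eqref{noslip}. Adding $\delta^2\int_{M_s}\omega^2$, we find
\[
E(s)\le2s+C\delta^2\Lambda+C\delta^4\Lambda^2/c\le2s+Cc\,(\delta/c)^{3/4}\le4s,
\]
provided that $C_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fail}]
We first observe that $|U|$ is not constant on at least one of the curves
$\Gamma_0,\Gamma_1$. Let $\phi$ map $\Omega$ conformally onto a circular annulus centred
at the origin, taking $\Gamma_0$ to the outer circle. Then $|U|$ is a constant multiple
of $|\phi'|/|\phi|$. If $|U|$ were constant on each curve, so would be the harmonic
function $\log|\phi'|$. Its flux through $\Gamma_0$ is the increment of $\arg\phi'$,
which is zero. So $\phi'$ would be constant, contrary to the hypothesis on $\Omega$.

We can therefore fix $\zeta\in C_0^\infty(\R^2)$ such that $V=\nabla^\perp\zeta$ satisfies
\[
I:=\frac12\oint_{\partial\Omega}|U|^2\,V\cdot n
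=-\frac12\oint_{\partial\Omega}|U|^2\,\partial_\tau\zeta\ne0 .
\]
For a Lipschitz function $h$ with $u\cdot\nabla h=0$, \eqref{Lamb} gives
\begin{equation}\label{J}
J(h):=\int h\,\omega\,u\cdot\nabla\zeta
=-\int h\,u\otimes u:\nabla V-\frac12\int h\,V\cdot\nabla|u|^2 .
\end{equation}
Take $h=1$ and subtract the same identity for $U$, whose vorticity is zero. By
\eqref{en} and \eqref{apr},
\begin{equation}\label{J1}
|J(1)-I|\le C\|u-U\|+C\sqrt r .
\end{equation}

Let $c$ be as in Lemma~\ref{L:apr}, and let $m$ be a large integer. For $i=1,\dots,m$
choose $a_i\in(4^{-i}\delta,2\cdot4^{-i}\delta)$ such that $a_i$ and $2a_i$ are levels.
The intervals $(a_i,2a_i)$ are disjoint and lie in $(0,c)$. So one of the numbers
$a=a_i$ satisfies
\begin{equation}\label{pig}
\int_{L_c\cap\{a<\varrho<2a\}}|u|^2\le C\delta/m .
\end{equation}
Put $\chi=\chi_{a,2a}$. We estimate $J(1-\chi^2)$ and $J(\chi^2)$ separately.

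The function $h=1-\chi^2$ is supported in $T_{2a}\subset\overline{L_c}$. So the first term
on the right of \eqref{J} is at most $C\delta$ in absolute value. In the second term we
write
\[
|u|^2=\min\{|u|,\mu\}^2+(|u|^2-\mu^2)_+,\qquad\mu=\sqrt m\,a/\delta .
\]
We integrate by parts in the contribution of the first summand. By \eqref{apr} and
\eqref{pig} it is bounded by
\[
C\oint_{\partial\Omega}|u|^2+\frac{C\mu}a\int_{L_c\cap\{a<\varrho<2a\}}|u|^2
\le C\sqrt r+Cm^{-1/2}.
\]
By \eqref{cubic} and \eqref{apr}, the contribution of the second summand is bounded by
\[
C\int_{T_{2a}\cap\{|u|>\mu\}}|u||\nabla u|
\le C\Bigl(\frac1\mu\int_{T_{2a}}|u|^3\Bigr)^{1/2}\|\nabla u\|
\le C\Bigl(\frac a{\mu\delta}\Bigr)^{1/2}=Cm^{-1/4}.
\]
Thus
\begin{equation}\label{J2}
|J(1-\chi^2)|\le C\bigl(\delta+\sqrt r+m^{-1/4}\bigr).
\end{equation}

The function $\chi$ vanishes outside the cells of level $a$. Since $a\ge4^{-m}\delta$,
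\eqref{apr} gives
\begin{equation}\label{chi}
\|\nabla\chi\|^2\le C_m/\delta,\qquad\int|u||\nabla\chi|\le C_m .
\end{equation}
For each such cell $M$, Lemma~\ref{L:sup} and \eqref{apr} give
$\max_{\overline M}|\omega|\le C_m\delta^{-1}\ell^{-3/4}$. As $\diam M\le C\ell$, it
follows that
\begin{equation}\label{cell}
\diam M\cdot\max_{\overline M}|\omega|\le C_m/\delta .
\end{equation}
Choose $x_M\in M$ and put $\zeta_M=\zeta-\zeta(x_M)$, so that $|\zeta_M|\le C\diam M$ in
$M$. Testing \eqref{vort} with $\chi^2\zeta_M1_M$, we obtain
\[
\int_M\chi^2\omega\,u\cdot\nabla\zeta
=-r\int_Mu\cdot\nabla^\perp(\chi^2\zeta_M)-\nu\int_M\omega\Div(\chi^2\nabla\zeta)
+2\nu\int_M\chi\,\zeta_M\nabla\omega\cdot\nabla\chi .
\]
We sum over $M$. By \eqref{chi}, the first terms on the right contribute at most $C_mr$.
The second terms contribute at most
$C\nu\|\omega\|(1+\|\nabla\chi\|)\le C_m\nu/\delta\le C_mr$. Finally, \eqref{Cacc} gives
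$\|\chi\nabla\omega\|_{L^2(M)}\le2\|\omega\nabla\chi\|_{L^2(M)}$. So by \eqref{cell} and
\eqref{chi} the third terms contribute at most
\[
\frac{C_m\nu}\delta\sum_M\int_M|\nabla\chi|^2\le\frac{C_m\nu}{\delta^2}=C_mr .
\]
Hence $|J(\chi^2)|\le C_mr$. Together with \eqref{J1} and \eqref{J2} this gives
\[
|I|\le C\|u-U\|+C\bigl(m^{-1/4}+\delta+\sqrt r\bigr)+C_mr .
\]
We fix $m$ large, and then take $r$ and $\delta$ small, depending only on $\Omega$. It
follows that $\|u-U\|\ge|I|/(2C)$. By \eqref{en},
\[
\|U\|^2-(u,U)=Q_0-Q\ge\|u-U\|^2\ge I^2/(4C^2).
\]
This is the required inequality. Since stationary solutions exist and belong to
$\A_\nu$, the assertions about the attractors follow.
\end{proof}

\end{document}
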